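\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eps}{\varepsilon}

\title{The spacelike dimension of word hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for the least $p$ such that a given hyperbolic group is convex cocompact in some pseudo-Riemannian hyperbolic space $\HH^{p,q-1}$, with no restriction on~$q$. For a group of dimension~$d$, topology suggests that $p=2d$ should suffice. This holds for right-angled Coxeter groups with $d$-colorable nerve, and virtually for groups with a $d$-colorable cubulation. It fails in general: there are two-dimensional hyperbolic right-angled Coxeter groups for which $p$ must be arbitrarily large, whatever the representation. As a consequence, in every dimension $d\geq4$ some aspherical right-angled reflection orbifold carries no spacelike structure in any codimension.
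\end{abstract}

\maketitle

\section{Introduction}

Danciger, Gu\'eritaud and Kassel \cite{dgk18} introduced convex cocompactness in the pseudo-Riemannian hyperbolic spaces $\HH^{p,q-1}$, and showed that every hyperbolic right-angled Coxeter group has this property for some signature. Their construction puts $p+q$ equal to the number of generators and leaves $p$ undetermined. The present paper studies how small $p$ can be.

\subsection{Spacelike dimension}

Let $\RR^{p,q}$ be $\RR^{p+q}$ with a symmetric bilinear form $\langle\cdot,\cdot\rangle_{p,q}$ having $p$ positive and $q$ negative directions, and let $\HH^{p,q-1}\subset\mathbb P(\RR^{p,q})$ be the set of negative lines. Following \cite{dgk18}, a discrete subgroup of $\PO(p,q)$ is \emph{$\HH^{p,q-1}$-convex cocompact} if it has a properly discontinuous, cocompact action on a closed properly convex set $\mathcal C\subset\HH^{p,q-1}$, where $\mathcal C$ has nonempty interior and no segment in its ideal boundary.

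\begin{definition}
The \emph{spacelike dimension} $\sd(\Gamma)$ of an infinite hyperbolic group $\Gamma$ is the least $p$ such that, for some~$q$, there is a representation $\Gamma\to\PO(p,q)$ with finite kernel and $\HH^{p,q-1}$-convex cocompact image. It is $\infty$ if no such $p$ exists.
\end{definition}

The roles of $p$ and $q$ are very different. The Gromov boundary $\partial_\infty\Gamma$ embeds in a sphere of dimension $p-1$ (Remark~\ref{rem:sphere}), so the virtual cohomological dimension of $\Gamma$ is at most~$p$. When equality holds, Beyrer and Kassel \cite{bk}, extending work of Barbot \cite{bar15}, proved that for $p\geq2$ the convex cocompact representations fill whole components of the representation variety, for every~$q$. Examples include real hyperbolic lattices, some Coxeter groups \cite{lm19}, and Gromov--Thurston manifolds \cite{mst}.

If $\Gamma$ has virtual cohomological dimension~$d$, then $\partial_\infty\Gamma$ has dimension $d-1$ and embeds in the sphere $S^{2d-1}$, by the Menger--N\"obeling theorem. One may thus hope for an embedding theorem in the style of Whitney, giving $\sd(\Gamma)\leq 2d$ whenever $\sd(\Gamma)$ is finite. Results that bound the total dimension of linear representations from below, such as \cite{kl19}, do not exclude this, because $q$ is arbitrary.

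\subsection{Goals of the paper}

Our first goal is to show that no such theorem holds, with any bound, already for $d=2$. The second is to prove it, with the bound $2d$, under a coloring assumption. The third is to draw consequences for spacelike manifolds and for reflection representations.

\subsection{Two-dimensional groups of large spacelike dimension}

For a finite simple graph $L$ with vertex set~$S$, let $W_L$ be the right-angled Coxeter group generated by the involutions $s\in S$, where adjacent vertices commute. If $L$ is $D$-regular, let $A$ be its adjacency matrix divided by~$D$, and let $\lambda(L)$ be the operator norm of $A$ on functions of mean zero.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for every regular graph $L$ of degree $\geq3$ and girth $\geq5$,
$$\sd(W_L)\geq c\,\sqrt{\log(1/\lambda(L))}.$$
In particular, hyperbolic right-angled Coxeter groups of virtual cohomological dimension~$2$ have finite but arbitrarily large spacelike dimension.
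\end{theorem}

The theorem concerns all representations: the generators need not act as reflections.

The proof is a nonlinear form of Garland's method \cite{gar73}, in the tradition of Wang \cite{wan98} and Izeki--Nayatani \cite{in05}. In those works a spectral gap forces a fixed point. That cannot happen here, since $W_L$ is a Coxeter group. Instead, we keep the curvature term in the comparison inequality, as in Bochner formulas of Siu--Sampson type, and bound it from below in terms of $p$ alone. This produces a point of the Riemannian symmetric space that is almost fixed by half of the generators. Among these, we then find a commuting pair whose product acts trivially on the limit set.

\subsection{Colorable groups}

A \emph{coloring} of a graph gives different colors to adjacent vertices. A coloring of a $\mathrm{CAT}(0)$ cube complex gives different colors to crossing hyperplanes.

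\begin{theorem}\label{thm:color}
Let $r\geq1$.
\begin{enumerate}
\item If $W_L$ is infinite and hyperbolic and $L$ has a coloring with $r$ colors, then $\sd(W_L)\leq2r$.
\item If an infinite hyperbolic group $\Gamma$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, preserving a coloring with $r$ colors, then $\sd(\Gamma')\leq2r$ for some finite-index subgroup~$\Gamma'$.
\end{enumerate}
\end{theorem}

The chromatic number plays a similar role in the embeddings of Coxeter groups into products of trees \cite{ds04}. The proof of Theorem~\ref{thm:color} is a choice of Gram matrix, combined with the Anosov property established by Douba, Fl\'echelles, Weisman and Zhu \cite{dfwz}.

\begin{remark}
The bound is sharp for $r=2$. If $L$ is the barycentric subdivision of $K_{3,3}$, then $\partial_\infty W_L$ is not planar \cite{dhw}, so $\sd(W_L)=4$. Note also that the bipartite double cover $\widetilde L$ of any graph in Theorem~\ref{thm:main} satisfies $\sd(W_{\widetilde L})\leq4$. The obstruction is therefore invisible in the local structure of~$L$.
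\end{remark}

\subsection{Spacelike manifolds}

A simple $d$-polytope $P$ is \emph{flag} if any family of pairwise intersecting facets has a common point. The right-angled Coxeter group $W_P$ generated by the facets then acts on a contractible $d$-manifold with quotient~$P$ (see \cite{dav08}). The Teichm\"uller spaces of \cite{bk} come from actions on complete spacelike $d$-manifolds in $\HH^{d,q-1}$, and they allow groups that are not hyperbolic. It is natural to ask whether this geometry, with $q$ large, can play the role that $\HH^3$ plays in Andreev's theorem.

\begin{corollary}\label{cor:polytope}
For every $d\geq4$ there is a flag simple $d$-polytope $P$ such that, for every~$q$, no representation $W_P\to\PO(d,q)$ defines a properly discontinuous action on a connected complete spacelike $d$-dimensional submanifold of $\HH^{d,q-1}$.
\end{corollary}

\subsection{Reflection representations}

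For the representations of \cite{dgk18}, the lower bound becomes polynomial.

\begin{proposition}\label{prop:refl}
Let $L$ be a regular graph which is neither complete nor edgeless. Let $B$ be a symmetric matrix indexed by~$S$, with $B_{ss}=1$, with $B_{st}=0$ on edges, and with $B_{st}<0$ on all other pairs. Then $B$ has at least $(1+\lambda(L)^{-1})/2$ positive eigenvalues.
\end{proposition}

Thus, for a $D$-regular nonbipartite Ramanujan graph of girth $\geq5$, the least $p$ achieved by these representations lies between $\sqrt D/4$ and $2D+2$.

\subsection{What is not proved}

The proof of Theorem~\ref{thm:main} uses torsion in an essential way. We have not been able to extend it to torsion-free subgroups of finite index, so it remains open whether a \emph{virtual} embedding theorem holds for all cubulated hyperbolic groups. For the same reason, Corollary~\ref{cor:polytope} concerns orbifolds and not their manifold covers. The groups $W_P$ constructed there are not claimed to be hyperbolic.

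\subsection{Organization of the paper}

Section~\ref{sec:reminders} collects the results that we quote. Section~\ref{sec:involutions} contains the main estimate, from which Theorem~\ref{thm:main} and Corollary~\ref{cor:polytope} are derived in Section~\ref{sec:consequences}. Theorem~\ref{thm:color} is proved in Section~\ref{sec:color}, and Proposition~\ref{prop:refl} in Section~\ref{sec:refl}.

\section{Reminders and basic facts}\label{sec:reminders}

\subsection{Convex cocompact groups and spacelike manifolds}

The \emph{proximal limit set} $\Lambda_\Gamma$ of a subgroup $\Gamma$ of $\PO(p,q)$ is the closure of the set of attracting fixed points of its proximal elements. It is \emph{negative} if it lifts to a cone of null vectors in which any two noncollinear vectors have negative inner product. We write $P_1$ for the stabilizer of a null line.

\begin{fact}[{\cite[Th.\,1.11]{dgk18}, \cite[Th.\,1.24]{dgk24}}]\label{fact:cc}
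An infinite discrete subgroup $\Gamma$ of $\PO(p,q)$ is $\HH^{p,q-1}$-convex cocompact if and only if it is hyperbolic and $P_1$-Anosov and $\Lambda_\Gamma$ is negative. In that case $\Lambda_\Gamma$ lies in the closure of the convex set~$\mathcal C$, and is equivariantly homeomorphic to $\partial_\infty\Gamma$.
\end{fact}

For a subgroup of $\PO(p,q)$, being $P_1$-Anosov is equivalent to being projective Anosov in $\mathrm{PGL}(\RR^{p+q})$ \cite[Th.\,4.3]{gw12}. It implies that distinct points of $\Lambda_\Gamma$ are not orthogonal.

\begin{remark}\label{rem:sphere}
Write the null vectors lifting a negative set as $(y,v)\in S^{p-1}\times S^{q-1}$. Distinct points satisfy $y\cdot y'<v\cdot v'\leq1$. Hence the projection to $S^{p-1}$ is injective.
\end{remark}

\begin{fact}[{see \cite{bk,sst}}]\label{fact:spacelike}
Let $p\geq2$, and let $\Sigma$ be a connected complete spacelike $p$-dimensional submanifold of $\HH^{p,q-1}$. The preimage of $\Sigma$ in $\{z:\langle z,z\rangle_{p,q}=-1\}$ has two connected components, exchanged by $-1$. Any two points $z,z'$ of the same component satisfy $\langle z,z'\rangle_{p,q}\leq-1$.
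\end{fact}

\subsection{Right-angled Coxeter groups}\label{subsec:racg}

We refer to \cite{dav08} for the following properties. The group $W_L$ is hyperbolic if and only if $L$ has no induced $4$-cycle. Each finite subgroup is conjugate into the subgroup generated by a clique. If $L$ has no triangle and contains a cycle, then $W_L$ has virtual cohomological dimension~$2$.

Call a symmetric matrix $B$ indexed by $S$ \emph{admissible} if $B_{ss}=1$, if $B_{st}=0$ on edges, and if $B_{st}<-1$ on all other pairs. It defines a bilinear form on $\RR^S$, with basis $(e_s)$, and a representation
$$\rho_B(s)x=x-2B(x,e_s)e_s.$$
This representation is faithful and discrete. Moreover, if $sw$ is longer than~$w$, then $\rho_B(w)^{-1}e_s$ has nonnegative coordinates \cite{vin71,kra94}.

\begin{fact}[{\cite[Th.\,1.5]{dfwz}}]\label{fact:dfwz}
Let $B$ be admissible, with all principal minors nonzero. Let $\Gamma$ be a hyperbolic subgroup of $W_L$ which is quasiconvex for the generating set~$S$. Then $\rho_B|_\Gamma$ is projective Anosov.
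\end{fact}

\begin{fact}[{\cite{ago13,hw08}, see \cite[\S\,2]{dfwz}}]\label{fact:special}
Let a hyperbolic group $\Gamma$ act properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex~$Z$. Some torsion-free finite-index subgroup $\Gamma'$ embeds as a quasiconvex subgroup of~$W_L$, where $L$ is the crossing graph of the hyperplanes of $\Gamma'\backslash Z$.
\end{fact}

\subsection{The Riemannian symmetric space}

Write $\RR^{p,q}=V^+\oplus V^-$ for the standard splitting, and $K=\OO(p)\times\OO(q)$. Matrices carry the Hilbert--Schmidt inner product $\langle a,b\rangle=\tr(a^Tb)$, with norm $\|\cdot\|$. The space $X=\OO(p,q)/K$ is a Hadamard manifold. Its tangent space at the base point $o$ is
$$\mathfrak p=\left\{\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}:Y\in\RR^{p\times q}\right\},$$
and we normalize the metric so that $d(o,e^ao)=\|a\|$ for $a\in\mathfrak p$. Each $g\in\OO(p,q)$ has a unique expression $g=e^ak$ with $a\in\mathfrak p$ and $k\in K$.

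\begin{lemma}\label{lem:hinge}
There are constants $C\geq1$ and $\eps_0>0$, independent of $p$ and~$q$, such that for all unit vectors $u,u'\in\mathfrak p$ and all $0<\eps\leq\eps_0$,
$$d(e^{\eps u}o,e^{\eps u'}o)^2\geq\eps^2\|u-u'\|^2+\tfrac13\eps^4\|[u,u']\|^2-C\eps^6.$$
\end{lemma}

\begin{proof}
Set $a=\eps u$ and $b=\eps u'$. The distance is the norm of
$$\tfrac12\log(e^{-a}e^{2b}e^{-a})=b-a-\tfrac16[a,[a,b]]+\tfrac13[b,[a,b]]+O(\eps^5).$$
This is the symmetric Baker--Campbell--Hausdorff expansion. Its remainder has a bound independent of the dimension, because the Hilbert--Schmidt norm is submultiplicative. Since $a$ and $b$ are symmetric,
$$\langle b-a,[a,[a,b]]\rangle=\langle b-a,[b,[a,b]]\rangle=\|[a,b]\|^2.$$
Taking the square of the norm gives the result.
\end{proof}

\subsection{Expanders}

Let $L$ be a regular graph with at least one edge, and let $\lambda=\lambda(L)$. We have $\lambda>0$, because $A$ has trace zero. Write $\EE_s$ for the average over vertices and $\EE_{s\sim t}$ for the average over oriented edges. For maps $f,g$ from $S$ to a Euclidean space, the definition of $\lambda$ gives
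\begin{equation}\label{eq:mixing}
\big|\EE_{s\sim t}\langle f(s),g(t)\rangle-\langle\EE f,\EE g\rangle\big|\leq\lambda\,\big(\EE\|f\|^2\big)^{1/2}\big(\EE\|g\|^2\big)^{1/2}.
\end{equation}

\begin{fact}[{\cite{lps88}}]\label{fact:lps}
For each prime $\ell\equiv1\pmod4$ there are $(\ell+1)$-regular graphs of arbitrarily large girth with $\lambda\leq2\sqrt\ell/(\ell+1)$.
\end{fact}

\section{Commuting involutions along an expander}\label{sec:involutions}

This section proves the following statement. It assumes nothing about discreteness or convexity.

\begin{theorem}\label{thm:involutions}
There is a universal constant $C_0$ with the following property. Let $p,q\geq1$, and let $L$ be a regular graph with at least one edge and $\lambda(L)<e^{-C_0p^2}$. For every representation $\rho:W_L\to\OO(p,q)$, there is an edge $\{s,t\}$ of $L$ such that $\Ker(\rho(st)+1)$ is negative definite (possibly zero).
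\end{theorem}

We omit $\rho$ from the notation. Enlarge the constant $C$ of Lemma~\ref{lem:hinge} so that the number $\eps$ defined by
\begin{equation}\label{eq:eps}
\eps^2=\frac1{48\,Cp}
\end{equation}
is at most $\min(\eps_0,1/10)$ for all $p\geq1$. Then choose $C_0$ so that, for all $p\geq1$, the hypothesis $\lambda<e^{-C_0p^2}$ implies
\begin{equation}\label{eq:lambda}
5\lambda<\frac{\eps^2}{96\,p}\qquad\text{and}\qquad\lambda<\frac12\,9^{-p^2}.
\end{equation}

\subsection{Choice of a base point}

Consider the smooth positive function
$$E(x)=\EE_s\sqrt{d(x,sx)^2+\eps^2}$$
on~$X$. Since $s$ is an isometric involution, the gradient of $x\mapsto d(x,sx)^2$ is $-4\exp_x^{-1}(sx)$. Since $X$ is complete and $E$ is bounded below, the norm of $\nabla E$ takes arbitrarily small values. After conjugating~$\rho$, we may assume that $\|\nabla E(o)\|\leq2\sqrt\lambda$.

Write $s=e^{a_s}k_s$ with $a_s\in\mathfrak p$ and $k_s\in K$, and set
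$$v_s=\frac{a_s}{\sqrt{\|a_s\|^2+\eps^2}}.$$
Then $\nabla E(o)=-2\,\EE_sv_s$ and $\|v_s\|\leq1$. By \eqref{eq:mixing},
\begin{equation}\label{eq:balanced}
\EE_{s\sim t}\langle v_s,v_t\rangle\leq2\lambda.
\end{equation}

Let $S_1$ be the set of $s\in S$ with $\|a_s\|\geq\eps$. Put $u_s=a_s/\|a_s\|$ for $s\in S_1$, and $u_s=0$ otherwise.

\subsection{The inequality given by an edge}

\begin{lemma}\label{lem:edge}
For every edge $\{s,t\}$ we have $\langle a_s,a_t\rangle\geq0$ and
$$\langle u_s,u_t\rangle\geq\tfrac16\eps^2\|[u_s,u_t]\|^2-\tfrac12C\eps^4.$$
\end{lemma}

\begin{proof}
Consider the quadrilateral with consecutive vertices $o$, $so$, $sto$, $to$. As $s$ and $t$ are commuting involutions, its sides have lengths $\|a_s\|,\|a_t\|,\|a_s\|,\|a_t\|$, and both diagonals have length $d(so,to)$.

In a $\mathrm{CAT}(0)$ space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. This follows from the Euclidean case and the four-point condition \cite[Prop.\,II.1.11]{bh99}. Hence
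$$d(so,to)^2\leq\|a_s\|^2+\|a_t\|^2.$$
If $a_s$ and $a_t$ are nonzero, then the Euclidean comparison triangle for $(o,so,to)$ has angle at most $\pi/2$ at~$o$. The Riemannian angle is no larger, which gives the first claim.

The second claim is trivial unless $s,t\in S_1$. In that case the points $e^{\eps u_s}o$ and $e^{\eps u_t}o$ lie on the sides $[o,so]$ and $[o,to]$. The $\mathrm{CAT}(0)$ inequality bounds their squared distance by $2\eps^2$. Lemma~\ref{lem:hinge} now gives
$$2\eps^2\geq\eps^2\big(2-2\langle u_s,u_t\rangle\big)+\tfrac13\eps^4\|[u_s,u_t]\|^2-C\eps^6,$$
which is the claimed inequality.
\end{proof}

For $s\in S_1$ we have $\|v_s\|\geq1/\sqrt2$. Therefore $0\leq\langle u_s,u_t\rangle\leq2\langle v_s,v_t\rangle$ on every edge, and \eqref{eq:balanced} gives
\begin{equation}\label{eq:small}
\EE_{s\sim t}\langle u_s,u_t\rangle^2\leq\EE_{s\sim t}\langle u_s,u_t\rangle\leq4\lambda.
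\end{equation}

\subsection{Most generators move the base point very little}

The next lemma is the step where the size of $q$ is eliminated.

\begin{lemma}\label{lem:half}
The set $S_1$ contains less than half of~$S$.
\end{lemma}

\begin{proof}
Suppose by contradiction that $|S_1|\geq|S|/2$. Write
$$u_s=\frac1{\sqrt2}\begin{pmatrix}0&Y_s\\Y_s^T&0\end{pmatrix}.$$
Then $\langle Y_s,Y_t\rangle=\langle u_s,u_t\rangle$, and $\|Y_s\|$ equals $1$ on $S_1$ and $0$ elsewhere. Keeping only the $q\times q$ block of the commutator, we get
\begin{equation}\label{eq:comm}
\|[u_s,u_t]\|^2\geq\tfrac14\|Y_s^TY_t-Y_t^TY_s\|^2=\tfrac12\langle Y_sY_s^T,Y_tY_t^T\rangle-\tfrac12\tr\big((Y_s^TY_t)^2\big).
\end{equation}
We estimate the average over edges of each term on the right.

The matrix $R=\EE_sY_sY_s^T$ has size $p\times p$ and trace at least $1/2$, so $\|R\|^2\geq1/(4p)$. Since $\|Y_sY_s^T\|\leq1$, inequality \eqref{eq:mixing} gives
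\begin{equation}\label{eq:first}
\EE_{s\sim t}\langle Y_sY_s^T,Y_tY_t^T\rangle\geq\frac1{4p}-\lambda.
\end{equation}

For the other term, let $T=\EE_s\,Y_s\otimes Y_s$. Applying \eqref{eq:mixing} to the map $s\mapsto Y_s\otimes Y_s$, and then \eqref{eq:small}, we find
$$\|T\|^2\leq\EE_{s\sim t}\langle Y_s,Y_t\rangle^2+\lambda\leq5\lambda.$$
Let $\theta$ be the isometry of $\RR^{p\times q}\otimes\RR^{p\times q}$ that exchanges the two column indices. Then
$$\tr\big((Y_s^TY_t)^2\big)=\sum_{i,j,m,n}(Y_s)_{im}(Y_s)_{jn}(Y_t)_{in}(Y_t)_{jm}=\big\langle\theta(Y_s\otimes Y_s),Y_t\otimes Y_t\big\rangle.$$
A further application of \eqref{eq:mixing} gives
\begin{equation}\label{eq:second}
\EE_{s\sim t}\tr\big((Y_s^TY_t)^2\big)\leq\langle\theta T,T\rangle+\lambda\leq6\lambda.
\end{equation}

By \eqref{eq:comm}, \eqref{eq:first} and \eqref{eq:second}, the average of $\|[u_s,u_t]\|^2$ over edges is at least $\frac1{8p}-\frac72\lambda$. Averaging Lemma~\ref{lem:edge} and using \eqref{eq:small}, we obtain
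$$4\lambda\geq\frac{\eps^2}6\Big(\frac1{8p}-\frac72\lambda\Big)-\frac{C\eps^4}2.$$
By \eqref{eq:eps} and $\eps\leq1$, this implies $5\lambda\geq\eps^2/(96p)$, contradicting \eqref{eq:lambda}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:involutions}}

Let $\sigma_s\in\OO(p)$ be the restriction of $k_s$ to~$V^+$. By the usual volume argument, the unit ball of $\RR^{p\times p}$ for the operator norm is covered by at most $9^{p^2}$ balls of radius~$1/4$.

By Lemma~\ref{lem:half}, there is therefore a set $S'\subset S\smallsetminus S_1$, of density $\alpha\geq\frac12\,9^{-p^2}$ in~$S$, such that $\|\sigma_s-\sigma_t\|_{\mathrm{op}}\leq1/2$ for all $s,t\in S'$. Apply \eqref{eq:mixing} to the indicator function of~$S'$. The proportion of edges with both ends in $S'$ is at least $\alpha^2-\lambda\alpha$, which is positive by \eqref{eq:lambda}. Let $\{s,t\}$ be such an edge, and set
$$g=st=s^{-1}t=k_s^{-1}e^{-a_s}e^{a_t}k_t.$$
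Since $\|a_s\|$ and $\|a_t\|$ are less than $\eps\leq1/10$, we have
$$\|g-k_s^{-1}k_t\|_{\mathrm{op}}\leq e^{1/5}-1<1/4.$$
Thus every unit vector $x\in V^+$ satisfies $\langle gx,x\rangle_{p,q}\geq1-\frac12-\frac14>0$. It follows that
$$\langle x+gx,x+gx\rangle_{p,q}=2+2\langle gx,x\rangle_{p,q}>0.$$
As $g^2=1$, the space $(1+g)V^+$ is a $p$-dimensional positive definite subspace of $\Ker(g-1)$. The space $\Ker(g+1)$ is orthogonal to it, hence negative definite. \qed

\section{Obstructions to convex cocompactness and to spacelike actions}\label{sec:consequences}

\subsection{Two elementary observations}

\begin{lemma}\label{lem:fix}
Let $g\in\OO(p,q)$ satisfy $g^2=1$, with $\Ker(g+1)$ negative definite. If $\langle x,gx\rangle_{p,q}\leq\langle x,x\rangle_{p,q}$, then $gx=x$.
\end{lemma}

\begin{proof}
The vector $y=x-gx$ lies in $\Ker(g+1)$, and
$$\langle y,y\rangle_{p,q}=2\langle x,x\rangle_{p,q}-2\langle x,gx\rangle_{p,q}\geq0.$$
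Hence $y=0$.
\end{proof}

\begin{lemma}\label{lem:normal}
If $L$ is regular of degree $\geq3$ and girth $\geq5$, then $W_L$ is a nonelementary hyperbolic group with no nontrivial finite normal subgroup.
\end{lemma}

\begin{proof}
The group is hyperbolic because $L$ has no $4$-cycle. It is nonelementary because three neighbors of a vertex generate a free product of three groups of order two.

Finite subgroups of $W_L$ have order at most~$4$. A finite normal subgroup is therefore contained in the subgroup of order $4$ generated by any edge. Two disjoint edges generate subgroups that intersect trivially.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\rho:W_L\to\PO(p,q)$ have finite kernel and $\HH^{p,q-1}$-convex cocompact image, with convex set~$\mathcal C$. We show that $\lambda(L)\geq e^{-C_0p^2}$, which gives the stated bound with $c=C_0^{-1/2}$.

Lift $\mathcal C$ to a properly convex cone $\widetilde{\mathcal C}$. Each $\rho(w)$ has a unique lift to $\OO(p,q)$ that preserves $\widetilde{\mathcal C}$, and these lifts form a representation, still denoted~$\rho$. Let $\widetilde\Lambda$ be the lift of the proximal limit set contained in the closure of $\widetilde{\mathcal C}$. For $x,x'\in\widetilde\Lambda$, the sum $x+x'$ also lies in this closure, so
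$$2\langle x,x'\rangle_{p,q}=\langle x+x',x+x'\rangle_{p,q}\leq0.$$

Suppose that $\lambda(L)<e^{-C_0p^2}$, and let $\{s,t\}$ be an edge given by Theorem~\ref{thm:involutions}. By Lemma~\ref{lem:fix}, the element $\rho(st)$ fixes $\widetilde\Lambda$ pointwise. By Fact~\ref{fact:cc}, the nontrivial element $st$ then acts trivially on $\partial_\infty W_L$. But the kernel of the action of a nonelementary hyperbolic group on its boundary is a finite normal subgroup. This contradicts Lemma~\ref{lem:normal}.

For the last assertion, take the graphs of Fact~\ref{fact:lps} with girth $\geq5$ and $\ell\to\infty$. The groups $W_L$ have virtual cohomological dimension~$2$. Their spacelike dimension is finite by \cite[Th.\,8.2]{dgk18}, or by Theorem~\ref{thm:color}. \qed

\subsection{Proof of Corollary~\ref{cor:polytope}}

Use Fact~\ref{fact:lps} to choose a regular graph $L$ of degree $\geq3$ and girth $\geq5$, with more than $d$ vertices and $\lambda(L)<e^{-C_0d^2}$. Since $d\geq4$, any two vertices of the cyclic $d$-polytope with vertex set $S$ span an edge. Its boundary complex therefore contains~$L$.

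Perform a stellar subdivision at each face that is not in~$L$, in order of decreasing dimension. The result $\Delta$ is again the boundary of a simplicial polytope. It has one new vertex $b_F$ for each subdivided face~$F$. Its simplices are the sets $\tau\cup\{b_{F_1},\dots,b_{F_m}\}$, where $\tau$ is a possibly empty simplex of $L$ and $\tau\subset F_1\subset\dots\subset F_m$. Since $L$ has no triangle, this description shows that $\Delta$ is flag and that $L$ is a full subcomplex. Let $P$ be the dual simple polytope. Then $W_L$ is a subgroup of~$W_P$.

Suppose that $W_P$ acts properly discontinuously on a submanifold $\Sigma$ as in the statement. The kernel of the action of $W_L$ on $\Sigma$ is finite, hence trivial by Lemma~\ref{lem:normal}. By Fact~\ref{fact:spacelike}, the representation lifts to $\OO(d,q)$ so as to preserve one component $\widetilde\Sigma$ of the preimage of~$\Sigma$. For $z\in\widetilde\Sigma$ and $w\in W_L$ we have
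$$\langle z,wz\rangle_{d,q}\leq-1=\langle z,z\rangle_{d,q}.$$
By Theorem~\ref{thm:involutions} and Lemma~\ref{lem:fix}, the product $st$ of the ends of some edge fixes $\widetilde\Sigma$ pointwise: contradiction. \qed

\section{Colorable groups have small spacelike dimension}\label{sec:color}

\subsection{A Gram matrix with few positive eigenvalues}

\begin{lemma}\label{lem:gram}
If $L$ has a coloring with $r$ colors, then there is an admissible matrix with at most $2r$ positive eigenvalues and with all principal minors nonzero.
\end{lemma}

\begin{proof}
Choose pairwise distinct unit vectors $x_s\in\RR^2$ for $s\in S$. Choose $\delta>0$ such that $(1+\delta)\,x_s\cdot x_t<1$ whenever $s\neq t$. Define
$$B^0_{st}=\begin{cases}(1+\delta)\,x_s\cdot x_t-1&\text{if $s$ and $t$ have the same color,}\\0&\text{otherwise.}\end{cases}$$
Each color contributes a block with at most two positive eigenvalues. The diagonal entries of $B^0$ equal~$\delta$, and the other entries are nonpositive and vanish on edges.

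Let $n=|S|$. Let $N$ be $nI$ plus the adjacency matrix of the complement of~$L$. This matrix is strictly diagonally dominant, hence positive definite. For $0<\eta<\delta/(n+1)$, set
$$B=\frac1\eta\Big(B^0-\frac{\delta-\eta}{n}\,N\Big).$$
The diagonal entries of $B$ equal~$1$, and the entries on edges vanish. All remaining entries are at most $-(\delta-\eta)/(n\eta)<-1$. Thus $B$ is admissible. Subtracting a positive definite matrix cannot increase the number of positive eigenvalues, so $B$ has at most $2r$ of them.

Each principal minor of $\eta B$ is a polynomial in~$\eta$. Its leading coefficient is the corresponding minor of $N/n$, which is nonzero. It is therefore enough to avoid finitely many values of~$\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:color}}

In case (2), the coloring of the cube complex descends to the crossing graph in Fact~\ref{fact:special}. In both cases it thus suffices to prove that $\sd(\Gamma)\leq2r$ for an infinite hyperbolic quasiconvex subgroup $\Gamma$ of~$W_L$, where $L$ has a coloring with $r$ colors.

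Add an isolated vertex to~$L$. This preserves the hypotheses, and ensures that every vertex is nonadjacent to some other vertex. Let $B$ be given by Lemma~\ref{lem:gram}, and let $(p,q)$ be its signature, so that $p\leq2r$. By Fact~\ref{fact:dfwz}, the faithful representation $\rho_B|_\Gamma$ is $P_1$-Anosov. By Fact~\ref{fact:cc}, we only need to check that its proximal limit set is negative.

Let $U$ be the open cone of vectors $z\in\RR^S$ with positive coordinates such that $B(z,e_s)<0$ for all~$s$. It contains $\sum_se_s$, because each row of $B$ has an entry less than~$-1$. We claim that $\rho_B(w)z-z$ has nonnegative coordinates for all $z\in U$ and $w\in W_L$. Indeed, if $sw$ is longer than~$w$, then
$$\rho_B(sw)z-\rho_B(w)z=-2B\big(z,\rho_B(w)^{-1}e_s\big)\,e_s,$$
and this coefficient is positive by Section~\ref{subsec:racg}. The claim follows by induction on the length.

Consequently $B(\rho_B(w)z,z')\leq B(z,z')<0$ for all $z,z'\in U$. Hence $B$ is nonpositive on all pairs of vectors in the closure $\mathcal K$ of $\rho_B(W_L)U$.

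Let $\gamma\in\Gamma$ be proximal. Since $U$ is open, it contains a vector $z$ outside the repelling hyperplane of $\rho_B(\gamma)$. The directions of $\rho_B(\gamma)^{2m}z$ converge to an attracting eigenvector, which therefore lies in~$\mathcal K$. Thus the proximal limit set lifts to~$\mathcal K$. Distinct points of this set are not orthogonal, so it is negative. \qed

\section{A polynomial bound for reflection representations}\label{sec:refl}

We now prove Proposition~\ref{prop:refl}. The idea of rescaling a matrix in order to bound its inertia is borrowed from Kwan and Wigderson \cite{kw24}.

Let $p$ be the number of positive eigenvalues of~$B$. The matrix $M=I-B$ has at most $p$ negative eigenvalues. It has nonnegative entries and zero diagonal, and its support is the set of edges of the complement of~$L$. This complement is regular, so $M$ has the same support as a doubly stochastic matrix. By \cite{cd72}, there is a positive diagonal matrix $Q$ such that $M'=QMQ$ is doubly stochastic.

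The symmetric matrix $M'$ has at most $p$ negative eigenvalues, each at least~$-1$, and its trace is zero. The absolute values of its eigenvalues therefore add up to at most~$2p$.

Both $M'$ and $A$ fix the constant vector. Their supports are disjoint, so $\tr(M'A)=0$. Splitting this trace along the constants and their orthogonal complement gives
$$0=\tr(M'A)\geq1-(2p-1)\,\lambda(L).$$
Hence $p\geq(1+\lambda(L)^{-1})/2$. \qed

\end{document}
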